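# Short Proofs of the Degree-$M$ Bounds on the Permanent and of a Graph-Cover Theorem for Double-Edge Factor Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Huang's thesis bounds the permanent of a non-negative matrix from both sides by its degree-$M$ Bethe and scaled Sinkhorn permanents. The proofs invoke the inequalities of Schrijver, of Anari and Rezaei, and of van der Waerden, and the thesis asks for more basic arguments.

We prove all four bounds from first principles, coefficient by coefficient and with the same constants. The Bethe lower bound, conjectured by Vontobel, follows from exchanging two colors along a path. The Bethe upper bound follows from a known entropy argument, whose computer-assisted step we replace by a tangent line and one second derivative. For the Sinkhorn lower bound we include Gurvits's short argument. We also give a one-page proof of the other main result of the thesis, the graph-cover theorem for a class of double-edge factor graphs.

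## 1 Introduction

The partition function of a factor graph is usually hard to compute. It is often replaced by the Bethe approximation, which is tied to the fixed points of the sum-product algorithm (SPA) [YFW05]. Finite graph covers connect the two quantities. Let $Z_{\mathrm B,M}$ be the $M$-th root of the average partition function of the $M$-covers.

- For non-negative local functions, Vontobel [Von13b] showed that $\limsup_M Z_{\mathrm B,M}$ is the Bethe partition function.
- For the factor graph of a permanent, he conjectured that $Z_{\mathrm B,M}$ never exceeds the permanent [Von13a]. This bound and three companion bounds form the first main result of Huang's thesis [Hua24]; see also [HKV24].
- Double-edge factor graphs [CV17] have complex local functions. The second main result of [Hua24] determines $\lim_M Z_{\mathrm B,M}$ for a class of them; see also [HV25].

Our main subject is the theorem on permanents. The second result is stated and proved in Section 4.

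### 1.1 The Permanent and Its Degree-$M$ Approximations

Fix positive integers $n,M$ and a non-negative $n\times n$ matrix $\theta$ with

$$\operatorname{perm}(\theta)\triangleq\sum_{\sigma}\prod_{i}\theta_{i\sigma(i)}>0,$$

where $\sigma$ runs over the permutations of $[n]\triangleq\{1,\dots,n\}$. Let $\theta^{\uparrow P}$ be the block matrix with blocks $\theta_{ij}P^{(i,j)}$, where the $P^{(i,j)}$ are independent, uniformly random $M\times M$ permutation matrices. Let $U_M$ be the $M\times M$ matrix with constant entry $1/M$. The degree-$M$ Bethe and scaled Sinkhorn permanents are

$$\operatorname{perm}_{\mathrm B,M}(\theta)\triangleq\bigl(\mathbb E\operatorname{perm}(\theta^{\uparrow P})\bigr)^{1/M},\qquad
\operatorname{perm}_{\mathrm{scS},M}(\theta)\triangleq\operatorname{perm}(\theta\otimes U_M)^{1/M}.$$

### 1.2 Main Contributions

Let $\mathcal K_M$ be the set of non-negative integer $n\times n$ matrices whose rows and columns all sum to $M$. We index entries by $e=(i,j)$. For $K\in\mathcal K_M$, let $C_M(K)$ count the tuples of permutations $(\sigma_1,\dots,\sigma_M)$ whose permutation matrices satisfy $\sum_mP_{\sigma_m}=K$. Put

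$$\theta^K\triangleq\prod_e\theta_e^{K_e},\qquad
R_M(K)\triangleq\frac{(M!)^n}{\prod_eK_e!},\qquad
B_M(K)\triangleq\frac{R_M(K)^2}{\prod_e\binom M{K_e}}.$$

The next three statements are those of [Hua24, Section 1.1.4], written in terms of $K=M\gamma$. Our contribution lies in the proofs.

**Lemma 1.** *With all sums taken over $K\in\mathcal K_M$,*

$$\begin{aligned}
\operatorname{perm}(\theta)^M&=\sum_K C_M(K)\,\theta^K,\\
\operatorname{perm}_{\mathrm B,M}(\theta)^M&=\sum_K B_M(K)\,\theta^K,\\
\operatorname{perm}_{\mathrm{scS},M}(\theta)^M&=\Bigl(\frac{M!}{M^M}\Bigr)^{n}\sum_K R_M(K)\,\theta^K.
\end{aligned}$$

**Theorem 2.** *Every $K\in\mathcal K_M$ satisfies*

$$B_M(K)\le C_M(K)\le 2^{n(M-1)/2}B_M(K),\tag{1}$$

$$\Bigl(\frac{n!}{n^n}\Bigr)^{M-1}R_M(K)\le C_M(K)\le R_M(K).\tag{2}$$

Multiplying by $\theta^K$, summing over $K$, and taking $M$-th roots gives the main theorem.

**Theorem 3.** *We have*

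$$1\le\frac{\operatorname{perm}(\theta)}{\operatorname{perm}_{\mathrm B,M}(\theta)}\le\bigl(2^{n/2}\bigr)^{\frac{M-1}M},$$

$$\frac{M^n}{(M!)^{n/M}}\Bigl(\frac{n!}{n^n}\Bigr)^{\frac{M-1}M}\le\frac{\operatorname{perm}(\theta)}{\operatorname{perm}_{\mathrm{scS},M}(\theta)}\le\frac{M^n}{(M!)^{n/M}}.$$

The proofs relate to earlier work as follows.

- **The lower bound in (1).** In [Hua24, HKV24] this is deduced from Schrijver's inequality [Sch98], or equivalently from Gurvits's Bethe bound [Gur11]. Later proofs of these inputs use limits of 2-lifts [Csi17] or real stable polynomials [AO17, SV19]. We replace both the input and the deduction by one finite injection.

  The color exchange is the one in König's edge-coloring theorem [Kön16]. Similar parity arguments give correlation inequalities for matchings [HL72] and vertex colorings [CL17], and edges are also treated one at a time in [AO17, SV19]. We know of no earlier derivation of (1) from König's exchange.

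- **The upper bound in (1).** The proof in [Hua24] combines the convexity of the Bethe free energy, a Karush–Kuhn–Tucker computation, and the theorem of Anari and Rezaei [AR25]. A symmetry argument removes the first two ingredients.

  For the third, we keep the random-order entropy argument of [AR25], which builds on [Rad97]. It leads to an inequality for probability vectors, proved in [AR25] with the help of a computer search and used as an input in [DJ26]. We prove it in a few lines (Lemma 6). The same entropy method is developed in [Ana26, ROE26]. We have not compared Lemma 6 with the full texts of those two preprints, and we do not claim the first computer-free proof.

- **The bounds in (2).** We claim no new idea here. The induction is that of [Hua24], and it needs van der Waerden's inequality [Ego81, Fal81]. This difficulty cannot be avoided, since Theorem 3 implies that inequality as $M\to\infty$. Appendix A proves it by Gurvits's method [Gur08, LS10].

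### 1.3 Structure of this Paper

Section 2 introduces half-edge colorings and proves Lemma 1. Section 3 proves Theorem 2. Section 4, which can be read independently, treats double-edge factor graphs, and Section 5 concludes. None of the results cited above is assumed in the proofs.

## 2 Preliminaries

Logarithms are natural, and $0\log0\triangleq0$.

### 2.1 Half-Edge Colorings

Regard $e=(i,j)$ as an edge between row vertex $i$ and column vertex $j$. Cut it into a row half and a column half.

**Definition 4.** A *coloring of type* $K\in\mathcal K_M$ assigns a set $X_e\subseteq[M]$ to the row half and a set $Y_e\subseteq[M]$ to the column half of every edge $e$, subject to two conditions:

1. $|X_e|=|Y_e|=K_e$.
2. At every vertex, each color $m\in[M]$ occurs on exactly one half-edge.

The coloring *agrees on* $e$ if $X_e=Y_e$. △

There is one multinomial choice per vertex. Hence there are $R_M(K)$ choices for $(X_e)_e$, and $R_M(K)^2$ colorings of type $K$.

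The colorings that agree on every edge correspond to the tuples counted by $C_M(K)$, through $X_{ij}=Y_{ij}=\{m:\sigma_m(i)=j\}$. Such a coloring is determined by $(X_e)_e$. This already proves the upper bound in (2).

**Proof of Lemma 1.** The first identity is the expansion of the $M$-th power.

The permanents in the other two identities are sums over perfect matchings between row copies $(i,m)$ and column copies $(j,m')$. Given such a matching, let $X_{ij}$ index the copies of row $i$ matched to copies of column $j$, and let $Y_{ij}$ index their partners. A matching is thus the same as a coloring of some type $K$ together with a bijection $X_e\to Y_e$ for each $e$. So there are $R_M(K)^2\prod_eK_e!$ matchings of type $K$.

Each of them has expected weight $\theta^K\prod_e\frac{(M-K_e)!}{M!}$ in $\theta^{\uparrow P}$, and weight $\theta^KM^{-nM}$ in $\theta\otimes U_M$. Multiplying count by weight gives the two identities. ∎

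### 2.2 Recursions for the Coefficients

As in [Hua24], we record the effect of removing one permutation. Let $M\ge2$ and $\gamma\triangleq K/M$. Sorting tuples by their first entry gives

$$C_M(K)=\sum_{\sigma:\,P_\sigma\le K}C_{M-1}(K-P_\sigma).\tag{3}$$

Write $(i,j)\in\sigma$ if $\sigma(i)=j$. For $P_\sigma\le K$, cancelling factorials gives

$$\frac{R_{M-1}(K-P_\sigma)}{R_M(K)}=\prod_{e\in\sigma}\gamma_e,\qquad
\frac{B_{M-1}(K-P_\sigma)}{B_M(K)}=\frac{\prod_{e\in\sigma}\gamma_e}{\prod_{e\notin\sigma}(1-\gamma_e)}.\tag{4}$$

The second identity follows from the first because $\binom{M-1}{K_e-1}=\gamma_e\binom M{K_e}$ and $\binom{M-1}{K_e}=(1-\gamma_e)\binom M{K_e}$.

For $M=1$ we have $C_1=R_1=B_1=1$, which starts both inductions below.

## 3 Bounding the Permanent of $\theta$

### 3.1 Bounding the Ratio $\operatorname{perm}/\operatorname{perm}_{\mathrm B,M}$ from Below

Fix $K\in\mathcal K_M$. For a set $F$ of edges, let $\Omega_F$ be the set of colorings of type $K$ that agree on every edge of $F$.

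**Lemma 5.** *If $e\notin F$, then $|\Omega_F|\le\binom M{K_e}\,|\Omega_{F\cup\{e\}}|$.*

**Proof.** For $K_e$-element sets $X,Y\subseteq[M]$, let $N(X,Y)$ count the colorings in $\Omega_F$ with $X_e=X$ and $Y_e=Y$. We claim that

$$N(X,Y)\le N\bigl((X\setminus\{a\})\cup\{b\},\,Y\bigr)\qquad\text{for } a\in X\setminus Y,\ b\in Y\setminus X.\tag{5}$$

Take a coloring counted on the left. Rejoin the two halves of each edge in $F$, and leave all other edges cut. Call a half-edge *active* if it carries exactly one of $a$ and $b$.

At each vertex, either no half-edge is active or exactly two are, one carrying $a$ and the other $b$. Rejoined halves carry the same set. The active half-edges therefore form disjoint paths and cycles, and the row half of $e$ is the beginning of a path $W$.

This path enters its first row vertex on color $a$. Since the graph is bipartite, it leaves every row vertex on $b$ and every column vertex on $a$. The column half of $e$ has a loose end, so it could lie on $W$ only as the final half-edge, leaving a column vertex. But it does not carry $a$. Hence it is not on $W$.

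Exchange $a$ and $b$ along $W$. This preserves both conditions of Definition 4 and agreement on $F$. It replaces $a$ by $b$ in $X_e$ and leaves $Y_e$ unchanged. The active half-edges stay the same, so $W$ can be recovered and the exchange undone. The map is therefore injective, which proves (5).

Applying (5) repeatedly gives $N(X,Y)\le N(Y,Y)$. Thus

$$|\Omega_F|=\sum_{X,Y}N(X,Y)\le\binom M{K_e}\sum_YN(Y,Y)=\binom M{K_e}|\Omega_{F\cup\{e\}}|.\qquad∎$$

**Proof of the lower bound in (1).** Start from $F=\emptyset$ and add all edges, one at a time. Lemma 5 gives

$$R_M(K)^2\le C_M(K)\prod_e\binom M{K_e}.\qquad∎$$

This completes the proof of Vontobel's conjectured bound. For a $0/1$ matrix $K$, it also gives Schrijver's bound [Sch98]: an $M$-regular bipartite graph on $2n$ vertices has at least $(M!^2/M^M)^n$ proper $M$-edge-colorings.

### 3.2 Bounding the Ratio $\operatorname{perm}/\operatorname{perm}_{\mathrm B,M}$ from Above

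**Lemma 6.** *Let $(p_1,\dots,p_n)$ be a probability vector, and put $s_j\triangleq\sum_{k\le j}p_k$ and $t_j\triangleq\sum_{k\ge j}p_k$. Then*

$$\sum_jp_j\log(s_jt_j)-2\sum_j(1-p_j)\log(1-p_j)\le\log2.\tag{6}$$

**Proof.** Comparing monomials and using $\sum_jp_j=1$, we get

$$\sum_jp_js_jt_j=\sum_{k\le j\le l}p_kp_jp_l=\frac16\Bigl(1+3\sum_jp_j^2+2\sum_jp_j^3\Bigr).$$

By the tangent bound $\log y\le2y-1-\log2$, the left side of (6) is therefore at most $\sum_j\varphi(p_j)-\frac23-\log2$, where

$$\varphi(x)\triangleq x^2+\tfrac23x^3-2(1-x)\log(1-x),\qquad\varphi''(x)=\frac{2x(1-2x)}{1-x}.$$

Since $2\varphi(\frac12)=\frac23+2\log2$, it suffices to show that $\sum_j\varphi(p_j)\le2\varphi(\frac12)$.

The function $\varphi$ is convex on $[0,\frac12]$, and $\varphi(0)=0$. If all $p_j\le\frac12$, then $\varphi(p_j)\le2p_j\varphi(\frac12)$, and we are done.

Otherwise one entry equals $1-x$ with $x<\frac12$. The other entries sum to $x$, so by the same convexity they contribute at most $\varphi(x)$. The function $\varphi(x)+\varphi(1-x)$ is symmetric about $\frac12$ and has second derivative $-\frac{2(1-2x)^2}{x(1-x)}\le0$. It is therefore at most $2\varphi(\frac12)$. ∎

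The next lemma, and its reduction to Lemma 6, are due to Anari and Rezaei [AR25]. Let $H$ denote Shannon entropy, and put

$$H_{\mathrm B}(\gamma)\triangleq-\sum_e\gamma_e\log\gamma_e+\sum_e(1-\gamma_e)\log(1-\gamma_e).$$

**Lemma 7.** *A random permutation $\sigma$ with $\mathbb EP_\sigma=\gamma$ satisfies $H(\sigma)\le H_{\mathrm B}(\gamma)+\frac n2\log2$.*

**Proof.** For a linear order $\preceq$ on the rows, put

$$S_i\triangleq\sum_{k\preceq i}\gamma_{i\sigma(k)},\qquad T_i\triangleq\sum_{k\succeq i}\gamma_{i\sigma(k)}.$$

Reveal the values of $\sigma$ in this order. When row $i$ is reached, the unused columns are known, and $j\mapsto\gamma_{ij}/T_i$ is a probability distribution on them. The chain rule and the non-negativity of relative entropy give

$$H(\sigma)\le\sum_i\mathbb E\log\frac{T_i}{\gamma_{i\sigma(i)}}.$$

The reverse order gives the same bound with $S_i$ in place of $T_i$. Adding the two bounds,

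$$2H(\sigma)\le-2\sum_e\gamma_e\log\gamma_e+\sum_i\mathbb E\log(S_iT_i).\tag{7}$$

Now average (7) over a uniformly random row order, independent of $\sigma$. The permutation $\sigma$ carries this order to an order on the columns. The column order is uniform for every value of $\sigma$, and hence independent of $\sigma$.

Conditioned on the column order, $\mathbb E\log(S_iT_i)$ is thus the first sum in (6), where $p$ is row $i$ of $\gamma$ listed in that order. By Lemma 6, the right side of the averaged inequality is at most $2H_{\mathrm B}(\gamma)+n\log2$. ∎

**Proof of the upper bound in (1).** Let $M\ge2$. By Section 3.1, $C_M(K)>0$. Choose one of the tuples counted by $C_M(K)$ uniformly, and let $\sigma$ be its first entry.

The $M$ entries have the same distribution, so $\mathbb EP_\sigma=K/M=\gamma$. Consequently,

$$\begin{aligned}
\log C_M(K)&\overset{(a)}=H(\sigma)+\mathbb E\log C_{M-1}(K-P_\sigma),\\
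\log B_M(K)&\overset{(b)}=H_{\mathrm B}(\gamma)+\mathbb E\log B_{M-1}(K-P_\sigma).
\end{aligned}$$

Step (a) holds because a value $\sigma$ has probability $C_{M-1}(K-P_\sigma)/C_M(K)$. Step (b) is the expected logarithm of the second identity in (4).

Subtracting, and using Lemma 7 and induction on $M$, we obtain

$$\log\frac{C_M(K)}{B_M(K)}\le\frac n2\log2+(M-2)\frac n2\log2=(M-1)\frac n2\log 2.\qquad∎$$

### 3.3 Bounding the Ratio $\operatorname{perm}/\operatorname{perm}_{\mathrm{scS},M}$

**Proof of (2).** The upper bound was shown after Definition 4. For the lower bound, let $M\ge2$ and $w\triangleq n!/n^n$. Then

$$C_M(K)\overset{(a)}\ge w^{M-2}\sum_{\sigma:\,P_\sigma\le K}R_{M-1}(K-P_\sigma)\overset{(b)}=w^{M-2}\operatorname{perm}(\gamma)\,R_M(K)\overset{(c)}\ge w^{M-1}R_M(K).$$

Step (a) uses (3) and induction on $M$, step (b) uses (4), and step (c) is Lemma 10 in Appendix A. ∎

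Theorems 2 and 3 are now proved.

## 4 The Graph-Cover Theorem for Special Double-Edge Factor Graphs

A normal factor graph $\mathsf N$ is a finite graph without self-loops. Each edge $e$ has a finite alphabet with a distinguished symbol $0$. Each node $f$ has a complex function, also written $f$, of the symbols on its incident edges $\partial f$. The partition function is $Z(\mathsf N)\triangleq\sum_x\prod_ff(x_{\partial f})$.

An $M$-cover $\hat{\mathsf N}$ has $M$ copies of each node, joined along each edge by a permutation of $[M]$. With independent uniform permutations, put $Z_{\mathrm B,M}\triangleq(\mathbb EZ(\hat{\mathsf N}))^{1/M}$.

In a *double-edge* graph the symbols are pairs $(u_e,u'_e)$, and each $f$ is positive semi-definite as a matrix indexed by $u_{\partial f}$ and $u'_{\partial f}$. Splitting these matrices into rank-one terms writes $Z$ as a sum of squared moduli. The same holds for every cover, so $Z_{\mathrm B,M}$ is well defined as a non-negative root.

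**Definition 8.** An *SPA fixed point* is a family of vectors $\mu_{e,f}$, for $e\in\partial f$, such that whenever $e$ joins $f$ to $f'$, the vector

$$x_e\mapsto\sum_{x_{\partial f\setminus e}}f(x_{\partial f})\prod_{e'\in\partial f\setminus e}\mu_{e',f}(x_{e'})$$

is a multiple of $\mu_{e,f'}$. As in [Hua24], we require $Z_e\triangleq\mu_{e,f}^{\mathsf T}\mu_{e,f'}\ne0$. The *Bethe value* of $\mu$ is

$$Z_\mu\triangleq\frac{\prod_f\sum_{x_{\partial f}}f(x_{\partial f})\prod_{e\in\partial f}\mu_{e,f}(x_e)}{\prod_eZ_e}.$$

A *loop-calculus transform* [CC06] consists of square matrices $L_{e,f}$ such that $L_{e,f}L_{e,f'}^{\mathsf T}=I$ and column $0$ of $L_{e,f}$ is a multiple $\zeta_{e,f}\mu_{e,f}$. The transformed functions are

$$\mathring f(y)\triangleq\sum_{x_{\partial f}}f(x_{\partial f})\prod_{e\in\partial f}L_{e,f}(x_e,y_e).\qquad\triangle$$

The theorem of [Hua24, Chapter 6] is the following statement for a fixed point of largest Bethe value and for the transform constructed there.

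**Theorem 9.** *Consider a double-edge graph, an SPA fixed point with $Z_\mu>0$, and a loop-calculus transform. If*

$$\prod_f\sum_y|\mathring f(y)|<\tfrac32Z_\mu,$$

*then $\lim_{M\to\infty}Z_{\mathrm B,M}=Z_\mu$.*

Like [Hua24], we expand around the all-zero configuration and compare with a geometric series. We count non-zero copies separately at each node, so that one concavity estimate replaces the case analysis used there.

**Proof.** Since $L_{e,f}L_{e,f'}^{\mathsf T}=I$, the transform preserves the partition function of every cover.

We also have $L_{e,f}^{\mathsf T}L_{e,f'}=I$. The $(0,0)$ entry of this identity reads $\zeta_{e,f}\zeta_{e,f'}Z_e=1$, so $\prod_f\mathring f(0)=Z_\mu$. The other entries of column $0$, together with the fixed-point equation, show that $\mathring f(y)=0$ whenever $y$ has exactly one non-zero symbol.

Put $g_f\triangleq\mathring f/\mathring f(0)$, $a_f\triangleq\sum_{y\ne0}|g_f(y)|$, and $a\triangleq\sum_fa_f$. The hypothesis says that $\prod_f(1+a_f)<\frac32$, so $a<\frac12$.

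Assign an argument $y_{f,m}$ to every copy of every node. Let $\pi(y)$ be the probability that a random cover joins only equal symbols. Then

$$(Z_{\mathrm B,M}/Z_\mu)^M=\sum_y\pi(y)\prod_{f,m}g_f(y_{f,m}).\tag{8}$$

The all-zero assignment contributes $1$.

Consider any non-vanishing term, and let $k_f$ count the indices $m$ with $y_{f,m}\ne0$. Both ends of an edge $e$ must carry the same number $k_e$ of non-zero symbols, and the permutation on $e$ must match their positions. Hence $\pi(y)\le\prod_e\binom M{k_e}^{-1}$.

For $e\in\partial f$ we have $k_e\le k_f$. Every non-zero $y_{f,m}$ has at least two non-zero symbols, so $\sum_{e\in\partial f}k_e\ge2k_f$. The sequence $k\mapsto\log\binom Mk$ is concave and vanishes at $0$. For $k_f>0$ this gives

$$\prod_{e\in\partial f}\binom M{k_e}\ge\prod_{e\in\partial f}\binom M{k_f}^{k_e/k_f}\ge\binom M{k_f}^2,$$

and for $k_f=0$ the two outer expressions equal $1$. Multiply over $f$. Each edge occurs twice, so $\pi(y)\le\prod_f\binom M{k_f}^{-1}$.

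The sum of $\prod_{f,m}|g_f(y_{f,m})|$ over all assignments with given $(k_f)_f$ equals $\prod_f\binom M{k_f}a_f^{k_f}$. The binomial coefficients cancel, and (8) yields

$$\bigl|(Z_{\mathrm B,M}/Z_\mu)^M-1\bigr|\le\sum_{(k_f)_f\ne0}\ \prod_fa_f^{k_f}\le\sum_{k\ge1}a^k=\frac a{1-a}<1.$$

This bound does not depend on $M$. Taking $M$-th roots proves the theorem. ∎

## 5 Summary and Open Problems

Both main results of [Hua24] have short, self-contained proofs. In particular, the degree-$M$ Bethe lower bound is a counting version of König's edge-coloring argument.

Two conjectures discussed in [Hua24] are not settled here.

- Vontobel's stronger conjecture asserts that $\operatorname{perm}(\theta^{\uparrow P})\le\operatorname{perm}(\theta)^M$ for each individual lift. Our exchange may alter one half of an edge that is still cut, so it controls only the average over lifts.
- The sequence $M\mapsto\operatorname{perm}_{\mathrm B,M}(\theta)^M$ is conjectured to be submultiplicative. A version of Lemma 5 for two groups of colors might prove this.

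## Appendix A: Van der Waerden's Inequality

The following proof is Gurvits's [Gur08]; see also [LS10].

**Lemma 10.** *Every doubly stochastic $n\times n$ matrix $\gamma$ satisfies $\operatorname{perm}(\gamma)\ge n!/n^n$.*

**Proof.** By continuity, assume that all entries are positive. Put $q_n(z)\triangleq\prod_i\sum_j\gamma_{ij}z_j$, and let $q_{d-1}(z_1,\dots,z_{d-1})$ be the coefficient of $z_d^1$ in $q_d$. Then $q_d$ is homogeneous of degree $d$, every monomial of degree $d$ has a positive coefficient in it, and $q_1(z_1)=\operatorname{perm}(\gamma)z_1$.

A *half-plane* will mean an open half-plane of $\mathbb C$ with $0$ on its boundary. We prove two claims by downward induction on $d$.

1. If $z\ne0$ and its non-zero entries lie in one half-plane, then $q_d(z)\ne0$.
2. If all entries of $z$ are positive, then $q_d(z)\ge\kappa_dz_1\cdots z_d$, where $\kappa_d\triangleq\frac{n!}{n^n}\cdot\frac{d^d}{d!}$.

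For $d=n$, Claim 1 holds because each linear factor lies in the half-plane. Claim 2 follows from $\sum_j\gamma_{ij}z_j\ge\prod_jz_j^{\gamma_{ij}}$.

Assume both claims for some $d\ge2$. Let $z\in\mathbb C^{d-1}\setminus\{0\}$ have its non-zero entries in a half-plane $D$, and factor

$$q_d(z,t)=c\prod_{k=1}^d(t+r_k),\qquad c>0.$$

If $t$ is in the closure of $D$, the non-zero entries of $(z,t)$ lie in $D$ or in a slight rotation of $D$, so $q_d(z,t)\ne0$. Hence every $r_k$ lies in $D$. The numbers $1/r_k$ then lie in one half-plane, so $\rho\triangleq\sum_k1/r_k\ne0$. Thus $q_{d-1}(z)=\rho\,q_d(z,0)\ne0$, which is Claim 1 for $d-1$.

If all entries of $z$ are positive, then $D$ can be any half-plane containing the positive reals. This forces all $r_k>0$. Take $t\triangleq\frac d{(d-1)\rho}$. The inequality of arithmetic and geometric means gives

$$\kappa_dz_1\cdots z_{d-1}\le\frac{q_d(z,t)}t\le\frac{q_d(z,0)}t\Bigl(1+\frac{t\rho}d\Bigr)^d=\Bigl(\frac d{d-1}\Bigr)^{d-1}q_{d-1}(z).$$

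Since $\kappa_d/\kappa_{d-1}=(d/(d-1))^{d-1}$, this is Claim 2 for $d-1$. Claim 2 for $d=1$ is the lemma. ∎
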